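\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[The large Davenport constant]{On the large Davenport constant of finite groups \\ with a cyclic subgroup of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. The large Davenport constant $\mathsf D(G)$ is the greatest length of a sequence over $G$ that has product one in some order and does not split into two such sequences. We introduce an explicit invariant $\mu(G)$, defined by pairs of elements, and prove that $\mathsf D(G)\sim\mu(G)$ for all non-cyclic groups having a cyclic subgroup of index at most $|G|^{1/230}$. This gives an asymptotic formula for $\mathsf D(G)$ for all groups of almost every order. For a large class of metacyclic groups we find the exact value and the extremal sequences. In particular, for almost all squarefree integers, every non-abelian group of that order satisfies $\mathsf D(G)=|G'|(|\mathsf Z(G)|+1)$. We apply these results to unions of sets of lengths.
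\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a finite group. A finite unordered sequence over $G$ is called product-one if some ordering of it has product $1_G$. It is minimal if it is non-empty and is not the union of two non-empty product-one sequences. The \emph{large Davenport constant} $\mathsf D(G)$ is the greatest length of a minimal product-one sequence, and the \emph{small Davenport constant} $\mathsf d(G)$ is the greatest length of a sequence without non-empty product-one subsequences. The direct problem is to find these numbers, and the inverse problem is to describe the extremal sequences. For abelian groups we have $\mathsf D(G)=\mathsf d(G)+1$; see \cite{GHK} for the classical theory and \cite{GGWZ} for recent progress. For non-abelian groups the two constants are studied in connection with invariant theory and factorization theory \cite{CDG,Oh20}.

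The small constant is known for various non-abelian groups (for instance, \cite{Ba,BM}). Much less is known about the large one. Geroldinger and Grynkiewicz \cite{GG} showed that $\mathsf D(G)=|G|/2+|G'|$ if $G$ is non-cyclic and has a cyclic subgroup of index two. Grynkiewicz \cite{Gr} settled the groups of order $pq$ and proved general upper bounds, such as $\mathsf D(G)\le \mathsf d(G)+2|G'|-1$. According to \cite{Oh24}, these are the only infinite non-abelian families for which the value is known. Groups of order at most $42$ have been treated by computer \cite{CDS,ACDS}. Oh and Zhong \cite{OZ} solved the inverse problem for dihedral and dicyclic groups and derived consequences for sets of lengths.

In this paper we allow a cyclic subgroup of much larger index, with no further condition on the group. For $g,h\in G$, let $\ord_h(g)$ be the least $i\in\N$ such that $g^i$ commutes with $h$, and set
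\[
\mu(G)=\max\{\ord(g)+\ord_h(g) \mid g,h\in G\}.
\]
We prove that, if $G$ is non-cyclic and has a cyclic subgroup of index $k$, then
\[
\mu(G)\le \mathsf D(G)\le \mu(G)+O\big((k\log|G|)^{112}\sqrt{|G|}\,\big)
\]
(Theorem \ref{4.1}). For a set of orders of density one, every group of such an order has $k=|G|^{o(1)}$. For all these groups the direct problem is thereby solved up to a relative error $|G|^{-1/2+o(1)}$. For metacyclic groups with a large self-centralizing cyclic normal subgroup $N$, subject to a mild condition, we obtain the exact value
\[
\mathsf D(G)=|N|+|G'|,
\]
and we solve the inverse problem when $|G'|\ge [G:N]+3$ (Theorem \ref{4.2}). The formula covers all non-abelian groups of almost every squarefree order (Corollary \ref{4.3}).

These results rest on a structure theorem (Proposition \ref{3.1}): apart from few terms, a long minimal product-one sequence lies in a subgroup that is close to a cyclic or to a dihedral group. The device of enlarging a set of products by one or two terms at a time comes from \cite{GG,Gr}, and our extremal sequences generalize the ones in \cite{GG,OZ}. We have not optimized the exponents, and we say nothing about groups without large cyclic subgroups. The size condition in Theorem \ref{4.2} is probably unnecessary, since the formula agrees with the tables in \cite{CDS,ACDS}, but we cannot remove it.

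Section \ref{2} contains notation and auxiliary results. Section \ref{3} describes long minimal product-one sequences. The main theorems are proved in Section \ref{4}, and Section \ref{5} deals with unions of sets of lengths.

\section{Preliminaries} \label{2}

For $a,b\in\Z$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$. All groups are finite.

\smallskip\noindent
{\bf Groups.} We denote by $G'$ the commutator subgroup and by $\mathsf Z(G)$ the center of $G$, and by $C_K(h)$ the centralizer of $h$ in a subgroup $K$. All conjugates of $h$ lie in $hG'$, so $[K:C_K(h)]\le|G'|$.

Let $N$ be a cyclic normal subgroup of $G$ of order $n$. Every subgroup of $N$ is normal in $G$. We write $N$ additively when convenient. Conjugation $y\mapsto xyx^{-1}$ by $x\in G$ acts on $N$ as multiplication by a unit $s(x)\in(\Z/n\Z)^\times$, the \emph{multiplier} of $x$.

\smallskip\noindent
{\bf Sequences over groups.} As in \cite{OZ}, $S\bdot T$ is the concatenation of $S$ and $T$, $g^{[k]}$ consists of $k$ copies of $g$, and $S\bdot T^{[-1]}$ is obtained by removing the subsequence $T$ from $S$. The multiplicity of $g$ in $S$ is $\mathsf v_g(S)$, and $S_H$ is the subsequence of terms lying in $H$. We regard the terms of a sequence as distinguishable. The set of products of all orderings of $S$ is $\pi(S)$. An ordered sequence $T$ is a \emph{word}, and $\pi^*(T)$ is its product. Minimal product-one sequences are called \emph{atoms}. Over an additive group, $\Sigma(S)$ is the set of sums of non-empty subsequences, $S$ is \emph{zero-sum free} if $0\notin\Sigma(S)$, and $j*V$ is the $j$-fold sumset of a set $V$.

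Let $H\subset L$ be normal subgroups of a group $K$. A sequence $T$ over $K$ \emph{covers $L$ modulo $H$} if $\pi(T)H$ contains a coset of $L$. If $H$ is trivial, we say that $T$ \emph{covers} $L$. If $T_1$ covers $H$ and $T_2$ covers $L$ modulo $H$, then $T_1\bdot T_2$ covers $L$. If a sequence over $K$ has a subsequence covering $K'$, then its set of products is a full coset of $K'$.

We use the following known results.

\begin{lemma} \label{2.1}
Let $A$ be an abelian group.
\begin{enumerate}
\item {\rm(Kneser; see \cite[Theorem 6.1]{GrB})} Let $V_1,\ldots,V_j\subset A$ be non-empty, let $H$ be the stabilizer of their sum, and let $v_i=|V_i+H|/|H|$. Then $|V_1+\ldots+V_j|\ge |H|\big(1+\sum_i(v_i-1)\big)$.
\item {\rm\cite{Ol69}} Zero-sum free sequences over $C_n\oplus C_n$ have length at most $2n-2$.
\item {\rm(\cite{Ol75}, \cite[Theorem 5.3.1]{GHK})} Let $S$ be zero-sum free over $A$. If $S=S_1\bdot S_2$, then $|\Sigma(S)|\ge|\Sigma(S_1)|+|\Sigma(S_2)|$. If the terms of $S$ are distinct, then $|\Sigma(S)|\ge|S|^2/9$.
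\item {\rm\cite{SC,Yu}} If $S$ is zero-sum free over $C_n$ and $|S|>n/2$, then for some generator $g$ the terms of $S$ are $n_ig$ with $n_i\in\N$ and $\sum_i n_i<n$. In particular, at most $n-1-|S|$ terms differ from $g$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{2.2}
Let $A$ be an abelian group.
\begin{enumerate}
\item A non-empty zero-sum free sequence $S$ over $A$ has a term of multiplicity at least $|S|^2/(36|A|)$.
\item Suppose that $0\in V$ and $V$ generates $A$. Then $j*V=A$ for $j>|A|-|V|$. If $3\le|V|\le|A|-3$, this also holds for $j=|A|-|V|$.
\item Suppose that $A$ has a cyclic subgroup of index at most $q$. Every sequence $S$ over $A$ has a subsequence $S_0$ with $|S_0|\le\exp(A)+q^3$ such that $\Sigma(S_0)\cup\{0\}$ contains the subgroup generated by the terms of $S\bdot S_0^{[-1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $h$ be the largest multiplicity. Then $S$ has $h$ disjoint subsequences, each consisting of $\lfloor |S|/h\rfloor\ge|S|/(2h)$ distinct terms. Lemma \ref{2.1}.3 gives $|A|\ge|S|^2/(36h)$.

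2. Each further summand enlarges the sumset until it equals $A$, which proves the first claim. If $j*V\ne A$, then $V$ meets at least two cosets of the stabilizer of $j*V$, and Kneser's theorem gives $|j*V|\ge(j+1)|V|/2$. For $j,|V|\ge3$ this is at least $j+|V|$, and the second claim follows.

3. Write $A=\la a\ra\oplus A_1$ with $\ord(a)=\exp(A)$ and $|A_1|\le q$. Put $e=\exp(A_1)$ and $B=eA$, so that $|B|=\exp(A)/e$ and $[A:B]\le q^2$. A \emph{block} consists of $e$ terms that are congruent modulo $B$; its sum lies in $B$. Choose disjoint blocks, as long as possible, so that each one enlarges the set $Y\ni0$ of subset sums of the block sums. This uses fewer than $\exp(A)$ terms.

Every block among the remaining terms has its sum in the stabilizer $H\subset Y$ of $Y$. Suppose that a coset of $B$ contains more than $e$ remaining terms. Exchanging one term of a block shows that all these terms are congruent modulo $H$ to one element $x$, and $ex\in H$. Let $S_0$ consist of the chosen blocks, $e$ remaining terms from each such coset, and all remaining terms from the other cosets. Then $|S_0|\le\exp(A)+q^3$. The set $\Sigma(S_0)\cup\{0\}$ contains the subgroup generated by $H$ and the elements $x$, and this subgroup contains all other terms.
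\end{proof}

\begin{lemma} \label{2.3}
Let $G$ be a group.
\begin{enumerate}
\item If $G$ has a cyclic subgroup of index $k$, then it has a cyclic normal subgroup of index at most $k^2$.
\item If $G$ has a central cyclic subgroup of index $j$, then $|G'|\le j^2$.
\item Let $N$ be cyclic of order $n$, and let $\Delta\subset(\Z/n\Z)^\times$ be a subgroup with $|(u-1)N|\le b$ for all $u\in\Delta$. Then $N_0=\sum_{u\in\Delta}(u-1)N$ has order at most $b^2$.
\item Let $N=C_G(N)$ be a cyclic normal subgroup of order $n$, and let $g\in G$. Then $\ord(g)\le n$. If $\ord(g)=n$, then $C_G(g)=\la g\ra$. If in addition $\gcd(|G'|,[G:N])=1$, then $\la g\ra=N$, and if instead $[G:N]$ is prime, then $\la g\ra$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is a theorem of Lucchini \cite[Theorem 2.20]{Is}.

2. The transfer $x\mapsto x^j$ is a homomorphism into the central subgroup, so $x^j=1_G$ on $G'$. Hence $G'$ meets that cyclic subgroup in at most $j$ elements.

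3. Let $p$ be a prime dividing $|N_0|$. The elements $u$ for which $(u-1)N$ does not contain the $p$-part of $N_0$ form a proper subgroup of $\Delta$. Thus $\prod_{u}|(u-1)N|\ge|N_0|^{|\Delta|/2}$.

4. Put $d=|\la g\ra\cap N|$ and $u=s(g)$. All elements of $C_G(g)$ have their multiplier in the set $1+d\Z/n\Z$, which has $n/d$ elements. So $\ord(g)=d\ord(u)\le n$. In case of equality this set is $\la u\ra$. Then $|(u-1)N|=n/d$ and $|C_N(g)|=d$, whence $|C_G(g)|\le n$. Moreover, $n/d$ divides both $|G'|$ and $[G:N]$, which settles the coprime case. If $[G:N]=p$ is prime and $g\notin N$, then $|G'|=n/d=p$. Since $1+d\Z/n\Z$ consists of units, $p$ divides $d$. Hence $G'\subset\la g\ra$.
\end{proof}

A sequence over $K$ is \emph{$t$-robust} if it still generates $K$ after any $t$ of its terms are deleted.

\begin{lemma} \label{2.4}
Let $R$ be a $t$-robust sequence over $K$, and let $H$ be a normal subgroup of $K$.
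\begin{enumerate}
\item If $[K:H]\le t$, then every coset of $H$ contains the product of a word made of fewer than $[K:H]$ terms of $R$.
\item Let $H\subset L\subset K$ with $[K:L]\le2$ and $6[L'H:H]\le t$. Then $R$ has a subsequence of length at most $6[L'H:H]$ that covers $L'H$ modulo $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $H$ is trivial.

1. Start with $X=\{1_K\}$. While $X\ne K$, some unused term $x$ satisfies $Xx\ne X$, and we replace $X$ by $X\cup Xx$.

2. A \emph{block} is a word made of at most three unused terms whose product lies in $L$. As long as at most $t-2$ terms have been used, the products of blocks generate $L$. This is clear if $L=K$. Otherwise there are three unused terms $y,y',y''$ outside $L$. The group generated by the blocks contains $y^2=(yy')(y''y')^{-1}(y''y)$. It contains $x$ and $yxy^{-1}=(yxy')(yy')^{-1}$ for unused $x\in L$, and it contains $yx$ and $xy^{-1}=(xy)y^{-2}$ for unused $x\notin L$. These are Schreier generators of $L$.

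We choose disjoint blocks successively. Let $X$ be the set of products of the chosen blocks in all orders, and suppose that $X$ is not a full coset of $L'$. If some block has a product $x$ with $xX\ne Xx$, adding it enlarges $X$. Otherwise $L$ normalizes $X$, so $J=\{z\in L\mid Xz=X\}$ is normal in $L$, and $L/J$ is non-abelian. Take a block whose product $x$ is not central modulo $J$, and then a disjoint block whose product $x'$ does not commute with $x$ modulo $J$. Since $Xxx'\ne Xx'x$, adding both enlarges $X$. The process ends after fewer than $|L'|$ steps.
\end{proof}

\begin{lemma} \label{2.5}
Let $g\in G$ and $h\in G\setminus\la g\ra$. Put $a=\ord(g)$, $b=\ord_h(g)$ and $h'=(g^{a-1}hg^{b-1})^{-1}$. Then $g^{[a+b-2]}\bdot h\bdot h'$ is an atom.
\end{lemma}

\begin{proof}
The sequence is product-one. Suppose that it splits. Since $h,h'\notin\la g\ra$, they lie in the same factor, and the other factor is $g^{[a]}$. After a cyclic shift we obtain $g^ihg^jh'=1_G$ with $i,j\ge0$ and $i+j=b-2$. Thus $g^{i+1}h=hg^{i+1}$ with $0<i+1<b$, a contradiction.
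\end{proof}

\section{On long minimal product-one sequences} \label{3}

In this section $N$ is a cyclic normal subgroup of $G$ of order $n$. A \emph{loop} is a non-empty word with product in $N$, and this product is its \emph{value}. If $B$ is a loop of value $b$ and $T_1,T_2$ are words, then
\begin{equation} \label{ins}
\pi^*(T_1\bdot B\bdot T_2)=b^{\,u}\,\pi^*(T_1\bdot T_2),\qquad\text{where } u=s(\pi^*(T_1)).
\end{equation}
We call $u$ the multiplier of the prefix $T_1$. Inserting or deleting a loop does not change the multipliers of the other prefixes.

\begin{proposition} \label{3.1}
Let $q\ge100$ be an integer with $[G:N]\le q$, $|G|\le2^q$ and $n\ge q^{110}$, and put $E=q^{51}\sqrt n$. Let $S$ be an atom over $G$ with $|S|\ge n$. Then there is a subgroup $K$ that contains all but at most $E$ terms of $S$ and satisfies one of the following statements.
\begin{enumerate}
\item[(a)] $|K'|\le\sqrt n$, and for some $h\in G$,
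\[
|S|\le\exp(K/K')+\exp\big(K/K'C_K(h)\big)+E.
\]
\item[(b)] $[K:K']\le q^9$, and $K$ has a subgroup $K_+$ of index two with $|K_+'|\le q^{34}$ and
\[
|S|\le2\exp(K'/K_+')+E.
\]
If moreover $K_+=K'=N=C_G(N)$ and $|S|\ge2n-1$, then $n$ is odd, $K$ is dihedral of order $2n$, and $K$ contains all terms of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an ordering of $S$ with product $1_G$, and let $U$ be the set of multipliers of its prefixes. For each $u\in U$ put a \emph{mark} after one prefix with multiplier $u$; the mark for $1$ is put at the beginning. The marks cut the word into at most $q$ pieces. Any $q$ consecutive terms contain a loop. As long as some piece has more than $q$ terms, delete from it a loop of length at most $q$, and assign this loop to the multiplier of the prefix before it.

What remains is a word $F$, the \emph{frame}, with $1\le|F|\le q^2$. The deleted loops form the \emph{pool}, and those assigned to $u$ form the \emph{slot} $u$. Let $y_u$ be the sum of the values in slot $u$. By \eqref{ins},
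\begin{equation} \label{rel}
\pi^*(F)+\sum_{u\in U}uy_u=0 .
\end{equation}
Conversely, if any elements $y_u\in N$ satisfy \eqref{rel}, then inserting a word with product $y_u$ at each mark $u$ gives a word with product $1_G$. Since $S$ is an atom, the values in each slot form a zero-sum free sequence.

Let $P$ be the sequence of all terms in the pool, let $K$ be the group it generates, and put $t=\lceil q^6\sqrt n\,\rceil$. If a proper subgroup of $K$ contains all but at most $q(t+1)$ terms of $P$, we move the loops containing the exceptional terms into the frame, each directly after its mark. This preserves \eqref{rel} and makes $K$ smaller, so it happens at most $q$ times. Afterwards $P$ is $q(t+1)$-robust. Hence it has $t+1$ disjoint generating subsequences of length at most $q$. Together they form a $t$-robust sequence, the \emph{reserve}. Let $P_0$ consist of the terms of those loops that contain no reserve term. Then
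\begin{equation} \label{size}
|S|-|P_0|\le q^{10}\sqrt n .
\end{equation}
Each argument below uses fewer than $q^5\sqrt n$ reserve terms in total, so Lemma \ref{2.4} always applies to the unused part of the reserve. We put $N_K=N\cap K$ and note that $|K|\le qn$.

Let $H$ be a normal subgroup of $K$. Consider a set of loops from one slot whose values sum to $y$. We call it \emph{$H$-splitting} if its terms can be divided into a non-empty word with product in $H$ and a word with product in $Hy$.

\medskip
{\bf A1.} {\it No slot contains $2q^2|H|$ disjoint $H$-splitting sets. In particular, at most $q^5|H|$ terms of $P$ lie in $H$.}

\begin{proof}[Proof of {\bf A1}]
Suppose otherwise. Let the $i$th set have value sum $z_i$, and let it be divided into $W_i$ and $V_i$ with $\pi^*(W_i)\in H$ and $\pi^*(V_i)=\eta_iz_i$, where $\eta_i\in H$. Put
\[
\gamma_i=\big(\pi^*(W_i),\,(z_1\cdots z_{i-1})\eta_i(z_1\cdots z_{i-1})^{-1}\big)\in H\times H .
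\]
Any $q^2$ consecutive elements $\gamma_i$ contain a non-empty run with product in $(H\cap N)\times(H\cap N)$. By Lemma \ref{2.1}.2, there is a non-empty index set $I$ such that the $\gamma_i$ with $i\in I$ have product one in increasing order. The words $W_i$ with $i\in I$ then form a product-one sequence. Replacing the $i$th set by $V_i$ for all $i\in I$ does not change the product of the slot. So $S$ splits, a contradiction.

A loop with a term in $H$ is $H$-splitting by itself. There are at most $q$ slots and each loop has at most $q$ terms, so the second claim follows.
\end{proof}

\noindent
{\bf CASE 1.} $|K'|\le\sqrt n$.

We first reduce to two slots. Choose $v\in U\setminus\{1\}$ with $|(v-1)N_K|$ maximal. (If $U=\{1\}$, we omit all steps concerning $v$ and take $h=1_G$.) For $u\in U\setminus\{1,v\}$, the subgroup
\[
N_u=\{y\in N_K\mid (u-1)y\in(v-1)N_K\}
\]
has index at most $\min\{|(v-1)N_K|,\,n/|(v-1)N_K|\}\le\sqrt n$ in $N_K$. By Lemma \ref{2.4}.1, some word of fewer than $q\sqrt n$ reserve terms has product $y_u-d$ with $d\in N_u$. Write $(u-1)d=(v-1)d'$ with $d'\in N_K$, and replace $y_u$, $y_v$, $y_1$ by $y_u-d$, $y_v+d'$, $y_1+d-d'$. This changes neither $\sum_uuy_u$ nor $\sum_uy_u$.

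Do this for each $u\ne1,v$, and insert the chosen words into the frame at their marks. Let $h$ and $h'$ be the products of the parts of the resulting word before and after the mark $v$. Then $y_1hy_vh'=1_G$, and the unused terms of $P$ have product $y_1y_v$ modulo $K'$.

\medskip
{\bf A2.} {\it Let $K'\subset L\subset K$, and let $X$ be a subsequence of $P_0$ with $|X|\ge\exp(K/L)+q^6\sqrt n$. Then every coset of $L$ contains a product of some terms of $X$ and fewer than $q\sqrt n$ reserve terms.}

\begin{proof}[Proof of {\bf A2}]
Apply Lemma \ref{2.2}.3 in $K/L$. At least $q^5\sqrt n$ terms are left over. Together with $L$ they generate a normal subgroup $H$, and $|H|\ge\sqrt n$ by {\bf A1}. Lemma \ref{2.4}.1 lets us reach any coset of $H$, and the subproducts of $X$ represent all elements of $H/L$.
\end{proof}

Put $L=K'C_K(h)$. If (a) fails, then \eqref{size} allows us to divide $P_0$ into two parts, to which {\bf A2} applies with $L$ and with $K'$ respectively. By Lemma \ref{2.4}.2 there are three disjoint non-empty reserve sequences $T_1,T_2,T_3$ that cover $K'$. Using the first part, extend $T_2$ to a sequence $V_2$ with $\pi(V_2)\subset Ly_v$. As $\pi(V_2)$ is a full coset of $K'$, it contains $z^{-1}y_v$ for some $z\in C_K(h)$. Using the second part, extend $T_3$ to a sequence $W$ with $\pi(W)=K'$.

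The terms of $P$ that are still unused include $T_1$, so their set of products is $y_1zK'$. Since $(y_1z)h(z^{-1}y_v)h'=1_G$, both $W$ and $S\bdot W^{[-1]}$ are product-one. This contradiction proves (a).

\medskip\noindent
{\bf CASE 2.} $|K'|>\sqrt n$.

\medskip
{\bf A3.} {\it There are no disjoint subsequences $W,T$ of $P$, containing at most $q^4\sqrt n$ reserve terms together, such that $W$ is non-empty and product-one and $T$ covers $K'$.}

\begin{proof}[Proof of {\bf A3}]
Suppose otherwise. The subgroup $J=K'\cap N$ has index at most $q^2\sqrt n$ in $K$. For each $u\ne1$ choose a word of fewer than $q^2\sqrt n$ unused reserve terms with product $y_u'\in y_u+J$. Remove these words and $W$ from $P$. The rest contains $T$, so its set of products is $y_1K'$. This coset contains $y_1'=y_1+\sum_{u\ne1}u(y_u-y_u')$. The elements $y_u'$ satisfy \eqref{rel}, so $S\bdot W^{[-1]}$ is product-one, a contradiction.
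\end{proof}

By \eqref{size}, some slot contains at least $n/(2q^2)$ loops of $P_0$. By Lemma \ref{2.2}.1, at least $n/q^6$ of them have the same value $c$, and $\ord(c)>n/q^6$. Put $a=\lfloor n/(4q^6)\rfloor\ge n/q^7$ and $\Gamma=s(K)$, and let $X=(2a)*(\Gamma c)\subset N$.

\medskip
{\bf A4.} {\it The set $X$ contains no coset of a subgroup $H\subset K'\cap N$ with $[K':H]\le q^{14}$.}

\begin{proof}[Proof of {\bf A4}]
Repeated use of Lemma \ref{2.4}.1 gives a word of at most $q^2$ reserve terms whose prefixes have all multipliers in $\Gamma$. Suppose that $X$ contains such a coset. By \eqref{ins}, this word and $2a$ loops of value $c$ together cover $H$. Adding at most $6q^{14}$ reserve terms gives a sequence that covers $K'$. We can construct two disjoint sequences of this kind. One of them becomes product-one after adding fewer than $[K:K']\le q\sqrt n$ reserve terms. This contradicts {\bf A3}.
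\end{proof}

\medskip
{\bf A5.} {\it We have $[K:K']\le q^9$, and there is a non-trivial homomorphism $\varepsilon\colon\Gamma\to\{\pm1\}$ such that $|(u-\varepsilon(u))N|\le q^{16}$ for all $u\in\Gamma$.}

\begin{proof}[Proof of {\bf A5}]
Let $M_c\subset K'\cap N$ be generated by the elements $(u-1)c$ with $u\in\Gamma$. Modulo $M_c$, the subgroup $\la c\ra$ is central and has index at most $q^7$ in $K$. So $[K':M_c]\le q^{14}$ by Lemma \ref{2.3}.2. If every $(u-1)c$ had order at most $a/q$, then $X$ would contain a coset of $M_c$, contrary to {\bf A4}. Hence some $y=(u_0-1)c$ has order $m>n/q^8$. Thus $[K:K']\le[K:\la y\ra]\le q^9$.

Let $u\in\Gamma$. Taking $a$ summands from $\{c,u_0c\}$ and $a$ summands from $\{uc,uu_0c\}$, we see that $X$ contains a translate of $\{(i+ju)y\mid i,j\in[0,a]\}$. By {\bf A4}, the numbers $i+ju$ do not represent all residues modulo $m$.

Regard $u$ as an integer. Dirichlet's theorem gives coprime integers $\beta_u\in[1,a]$ and $w$ such that $\alpha_u=\beta_uu-wm$ satisfies $|\alpha_u|\le m/a\le q^7$. For $j\in[0,\beta_u-1]$, the number $ju$ is within $q^7$ of $jwm/\beta_u$, and the latter points are equally spaced in $\mathbb R/m\Z$. So every arc of length $m/\beta_u+2q^7$ contains some $ju$. If $\beta_u\ge2q^7$, this length is at most $a$, and all residues are represented. Therefore $\beta_u<2q^7$, and in particular $\alpha_u\neq 0$.

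For $u,u'\in\Gamma$ we have $\beta_u\beta_{u'}\alpha_{uu'}\equiv\alpha_u\alpha_{u'}\beta_{uu'}\pmod m$. Both sides have absolute value at most $4q^{21}<m/2$, so they are equal. Hence $\varepsilon(u)=\alpha_u/\beta_u$ defines a homomorphism $\Gamma\to\mathbb Q^\times$, whose values must be $\pm1$. From $\beta_u(u-\varepsilon(u))\equiv0\pmod m$ we get $|(u-\varepsilon(u))N|\le\beta_un/m\le q^{16}$. Finally, $\varepsilon(u_0)=-1$, because $|(u_0-1)N|\ge m>q^{16}$.
\end{proof}

We regard $\varepsilon$ as a homomorphism on $K$ and let $K_+\supset N_K$ be its kernel. Lemma \ref{2.3}.3, applied to $\Delta=\{\varepsilon(u)u\mid u\in\Gamma\}$, shows that $K_+$ centralizes $N_K$ modulo a subgroup of order at most $q^{32}$. Thus $|K_+'|\le q^{34}$ by Lemma \ref{2.3}.2.

Let $M=K'/K_+'$, written additively. Fix $\tau\in K\setminus K_+$ and put $\delta(x)=x\tau x^{-1}\tau^{-1}K_+'\in M$ for $x\in K$. Since $K_+/K_+'$ is abelian of index two in $K/K_+'$, we have $\delta(K_+)=M$, and $x\in K$ acts on $M$ as $\varepsilon(x)$. Hence
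\begin{equation} \label{coc}
\delta(xx')=\delta(x)+\varepsilon(x)\delta(x')\qquad\text{for all }x,x'\in K .
\end{equation}
For a subgroup $H\subset M$, the set $\widetilde H=\{x\in K_+\mid\delta(x)\in H\}$ is a normal subgroup of $K$, and its order is $|H|\,|K_+|/|M|\le q^{43}|H|$.

We next find a short product-one sequence in the reserve. Take $q+1$ disjoint pairs of reserve terms outside $K_+$. Reversing a pair changes the sign of $\delta$ on its product. Since $2^{q+1}>|M|$, two distinct sets of pairs have the same $\delta$-sum. So some non-empty word of at most $2q+2$ of these terms has its product in $\widetilde{\{0\}}$. Among $q^{43}$ disjoint words of this kind, some non-empty run has product $1_G$. We obtain a non-empty product-one sequence $W$, using at most $q^{45}$ reserve terms.

Each loop of $P_0$ has an even number of terms outside $K_+$, and we pair these consecutively. A \emph{unit} is such a pair or a single term of $P_0$ lying in $K_+$. Its \emph{weight} is the value of $\delta$ on its product. There are at least $|P_0|/2$ units.

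\medskip
{\bf A6.} {\it For every subgroup $H\subset M$, at most $q^{49}|H|$ units have their weight in $H$.}

\begin{proof}[Proof of {\bf A6}]
By {\bf A1}, at most $q^5|\widetilde H|$ of these units are single terms. Let $B$ and $B'$ be two loops in one slot, each containing a pair with weight in $H$. Write $B=B_1\bdot x\bdot B_2\bdot x'\bdot B_3$, where $x\bdot x'$ is that pair. Remove $x$ and $x'$, and move $B_2$ into $B'$, directly after the first term outside $K_+$. In the expansion of $\delta(\pi^*(B\bdot B'))$ given by \eqref{coc}, all remaining terms keep their signs. So $\{B,B'\}$ is $\widetilde H$-splitting. By {\bf A1}, each slot has fewer than $4q^2|\widetilde H|$ such loops, and there are at most $q^5|\widetilde H|$ such pairs in total.
\end{proof}

Suppose that there are at least $\exp(M)+q^{50}\sqrt n$ units. By Lemma \ref{2.2}.3, the subset sums of the weights contain a subgroup $H$ in which at least $q^{49}\sqrt n$ weights lie. By {\bf A6}, $|H|\ge\sqrt n$. Let $\widehat H$ be the preimage of $H$ in $K'$; it is normal in $K$.

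Take a reserve term outside $K_+$, and place each unit on its left or on its right. Moving a unit from right to left changes the product modulo $K_+'$ by the weight of the unit. So this sequence covers $\widehat H$ modulo $K_+'$. By Lemma \ref{2.4}.2, at most $6q^{34}$ reserve terms cover $K_+'$, and at most $6q\sqrt n$ further ones cover $K'$ modulo $\widehat H$. Together we obtain a sequence that covers $K'$ and is disjoint from $W$, contradicting {\bf A3}. Hence $|P_0|<2\exp(M)+2q^{50}\sqrt n$, and \eqref{size} gives the inequality in (b).

Finally, suppose that $K_+=K'=N=C_G(N)$ and $|S|\ge2n-1$. Then $G'=N$. Since $s(\tau)^2=1$ and $s(\tau)-1$ is a unit, $s(\tau)=-1$ and $n$ is odd. So $K$ is dihedral of order $2n$. Assume that some term of $S$ lies outside $K$. Then there is $u\in U\setminus\{\pm1\}$. Insert two unused reserve terms from $K\setminus N$ into the frame at each of the marks $1$ and $u$. The new frame has prefixes with multipliers $\pm1$ and $\pm u$.

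The units are now loops. There are at least $n-E$ of them, and a unit of value $b_i$ has weight $2b_i$. Put $V_i=\{\pm b_i,\pm ub_i\}$, and let $H$ be the stabilizer of $\sum_iV_i$. By \eqref{ins}, the frame and the units together cover $H$. If $|H|\ge\sqrt n$, then Lemma \ref{2.4}.2 shows that $S\bdot W^{[-1]}$ covers $G'$. Its products lie in $G'$, so it is product-one, a contradiction.

Thus $|H|<\sqrt n$, and by {\bf A6} at least $n-2E$ of the $b_i$ lie outside $H$. Kneser's theorem now forces $H=\{0\}$, and it shows that at most $E$ of the sets $V_i$ have four elements. So at least $n-3E$ non-zero $b_i$ satisfy $ub_i=b_i$ or $ub_i=-b_i$. Each of these equations defines a proper subgroup of $N$, of order at most $n/3$, and one of the two subgroups contains more than $n/3$ non-zero $b_i$. The sum of the corresponding $V_i$ lies in that subgroup and has trivial stabilizer. This contradicts Kneser's theorem.
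\end{proof}

When almost all terms lie in a self-centralizing cyclic normal subgroup, the error term can be removed.

\begin{proposition} \label{3.2}
Suppose that $N=C_G(N)\ne G$, and put $m=|G'|$ and $r=[G:N]$. Let $1\le E\le n/100$, and let $S$ be an atom with $|S|\ge n+m-1$ that has at most $E$ terms outside $N$.
\begin{enumerate}
\item There is a generator $g$ of $N$ with $\mathsf v_g(S)\ge|S|-2E$.
\item $|S|\le n+m$.
\item If $|S|=n+m$ and $m\ge r+3$, then $S=g^{[n+m-2]}\bdot h\bdot h'$ with $\ord_h(g)=m$ and $g^{n-1}hg^{m-1}h'=1_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $G'\subset N$, so $m$ divides $n$, and $m\ge2$. Delete the terms in $N$ from an ordering of $S$ with product $1_G$. Since $|S|>n$, a loop $F$ remains. Let $U$ be the set of multipliers of its prefixes, and put $M=\sum_{u\in U}(u-1)N\subset G'$. By \eqref{ins}, $0\in\pi^*(F)+\sum_bUb$, where $b$ runs over the terms of $S_N$.

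1. Call a subsequence $T$ of $S_N$ \emph{saturated} if the set $\sum_{b}Ub$, summed over the terms of $T$, is invariant under $(u-1)b'$ for all $u\in U$ and all other terms $b'$ of $S_N$. In that case the other terms may be placed anywhere in $F$, so $S_N\bdot T^{[-1]}$ is zero-sum free. Adding terms as long as they enlarge the sumset gives a saturated $T$ with $|T|\le m-1$. We may begin this process with any $m-1$ or fewer terms that generate $N$ individually, and any $m-1$ such terms are saturated.

For every saturated $T$ with $|T|\le m-1$, the complement in $S_N$ has length at least $n-E$. By Lemma \ref{2.1}.4, fewer than $E$ of its terms differ from some generator $g_T$, which therefore occurs at least $n-2E$ times in it.

Fix one such generator $g$. It suffices to show that $\mathsf v_g(S)\ge m-1+E$, because then $T=g^{[m-1]}$ has $g_T=g$. This is clear if $m\le n/2$. If $m=n$, choose $T$ containing $g^{[\lfloor n/2\rfloor]}$. If $g_T=g$, we are done. Otherwise, take $n-1$ terms divided as evenly as possible between $g$ and $g_T$. They form a saturated sequence whose complement contains both elements at least $E$ times, which is impossible.

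2. Identify $N$ with $\Z/n\Z$ so that $g=1$, and put $a=\mathsf v_g(S)\ge n+m-1-2E$. By repeatedly deleting a shortest loop, decompose $F$ into loops $B_1,\ldots,B_j$. Let $B_i$ have value $c_i$ and length $\lambda_i\ge2$. The set $U_i$ of multipliers of its prefixes has $\lambda_i$ elements. Let $M_i$ be generated by $U_i-1$, and put $m_i=|M_i|\ge2$. Then $M=\sum_iM_i$. By \eqref{ins}, the sum $\sigma$ of all $c_i$ and all terms of $S_N$ lies in $M$. By \eqref{ins} and Lemma \ref{2.2}.2,
\begin{equation} \label{spr}
\pi\big(B_i\bdot g^{[x]}\big)\supset c_i+x+M_i\qquad\text{for }x\ge m_i-\lambda_i+1 .
\end{equation}

Fix $i$, and put $M_i^*=\sum_{l\ne i}M_l$ and $f=|M_i\cap M_i^*|$. We claim that $f=1$. Suppose that $f\ge2$, and divide $S$ into $B_i\bdot g^{[x]}$ and its complement. As in \eqref{spr}, the products of the complement include $\sigma-c_i-x+M_i^*$ provided that $a-x\ge|M_i^*|$.

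Assume first that $f\le n/2$. The conditions $c_i+x\in M_i$ and $\sigma-c_i-x\in M_i^*$ hold for all $x$ in some residue class modulo $n/f$. Since $m_i+|M_i^*|\le m+f$, we have
\[
a-|M_i^*|-m_i\ge n-1-2E-f\ge n/f .
\]
So this class meets $[m_i,a-|M_i^*|]$, and $S$ splits.

Assume now that $f=n$. Then $m=n$, and the complement is product-one for every $x\le0.9n$. Take $u\in U_i\setminus\{1\}$, and let $y\in[0,n-1]$ be congruent to $-c_i$. The sequence $S$ splits if $x_1+x_2u\equiv y\pmod n$ for some $x_1,x_2\ge0$ with $x_1+x_2\le0.9n$. If $y\le0.9n$, take $x_2=0$. If $y>0.9n$ and $u=-1$, take $x_1=0$. In the remaining case, some $x_2\le n/6+1$ makes the least residue of $x_2u$ lie between $n/3$ and $2n/3$, and then $x_1\le2n/3$ can be chosen. This proves the claim.

Thus the $m_i$ are pairwise coprime, and their product is $|M|$. Put $x=\sum_i(m_i-\lambda_i+1)$. By \eqref{spr}, $F\bdot g^{[x]}$ has all products in $\sum_ic_i+x+M$. As $\sigma\in M$, the rest of $S$ is zero-sum free. Hence
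\begin{equation} \label{fin}
|S|\le n-1+\sum_{i=1}^j(m_i+1)\le n+\prod_{i=1}^jm_i\le n+m .
\end{equation}
The middle inequality is strict unless $j=1$, or $j=2$ and $\{m_1,m_2\}=\{2,3\}$.

3. Now equality holds throughout \eqref{fin}. If $j=2$, then $m=6$, and $U_1$ and $U_2$ generate non-trivial groups with trivial intersection. This gives $r\ge4$, contrary to $m\ge r+3$. So $j=1$, $m_1=m$ and $\lambda_1\le r\le m-3$. If $\lambda_1\ge3$, then Lemma \ref{2.2}.2 allows us to lower $x$ by one, which improves \eqref{fin}. Hence $F=h\bdot h'$, and $\ord_h(g)=m_1=m$.

The zero-sum free rest has length $n-1$ and contains $g$, so it is $g^{[n-1]}$. Therefore $g^ihg^lh'=1_G$ for some $i,l\ge0$ with $i+l=n+m-2$. Since $g^m$ commutes with $h$, we may assume that $l\le m-1$. Since $g^{[n]}$ does not split off, $i\le n-1$. Thus $i=n-1$ and $l=m-1$.
\end{proof}

\section{The main results} \label{4}

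\begin{theorem} \label{4.1}
Let $G$ be a non-cyclic group with a cyclic subgroup of index $k$, and put $q=\max\{k^2,\lceil\log_2|G|\rceil,100\}$. Then
\[
\mu(G)\le\mathsf D(G)\le\mu(G)+q^{56}\sqrt{|G|}.
\]
In particular, $\mathsf D(G)\sim\mu(G)$ as $|G|\to\infty$, uniformly for $k\le|G|^{1/230}$.
\end{theorem}

\begin{proof}
Since $G$ is non-cyclic, the maximum defining $\mu(G)$ is attained with $h\notin\la g\ra$. So Lemma \ref{2.5} gives the lower bound.

By Lemma \ref{2.3}.1, there is a cyclic normal subgroup $N$ of index at most $q$. Put $n=|N|$. If $n<q^{110}$, then $\mathsf D(G)\le|G|\le qn\le q^{56}\sqrt n$. Otherwise we apply Proposition \ref{3.1} to an atom $S$ of length $\mathsf D(G)>n$.

Suppose that (a) holds. Put $A=K/K'$ and $A_h=K/K'C_K(h)$. For each prime $p$, the elements of the $p$-part of $A$ that fail to have maximal order form a proper subgroup (or the empty set). The same holds for the elements whose image in the $p$-part of $A_h$ fails to have maximal order. No group is the union of two proper subgroups. Hence some $g\in K$ has order $\exp(A)$ in $A$ and order $\exp(A_h)$ in $A_h$. Then $\ord(g)\ge\exp(A)$ and $\ord_h(g)\ge\exp(A_h)$.

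Suppose that (b) holds. Fix $\tau\in K\setminus K_+$. The map $g\mapsto g\tau g^{-1}\tau^{-1}K_+'$ is an epimorphism from $K_+$ onto $K'/K_+'$. Choose $g$ whose image has maximal order. Then $\ord(g)\ge\ord_\tau(g)\ge\exp(K'/K_+')$.

In both cases $|S|\le\mu(G)+q^{51}\sqrt n$. The last assertion follows from $\mu(G)>|G|/k$.
\end{proof}

\begin{theorem} \label{4.2}
Let $G$ be a non-abelian group with a cyclic normal subgroup $N=C_G(N)$ of order $n$ such that $G/N$ is cyclic of order $r$, and put $m=|G'|$. Suppose that $n\ge\max\{r^{110},2^{1300}\}$ and that every cyclic subgroup of order $n$ is normal in $G$. (The latter holds if $\gcd(m,r)=1$ or if $r$ is prime.) Then
\[
\mathsf D(G)=n+m .
\]
If $m\ge r+3$, then a sequence $S$ of length $\mathsf D(G)$ is an atom if and only if it has one of the following forms.
\begin{enumerate}
\item[(a)] $S=g^{[n+m-2]}\bdot h\bdot h'$, where $\ord(g)=n$, $\ord_h(g)=m$ and $g^{n-1}hg^{m-1}h'=1_G$.
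\item[(b)] $S=\tau_1^{[n]}\bdot\tau_2^{[n]}$, where $n$ is odd and $\tau_1,\tau_2$ are involutions with $\ord(\tau_1\tau_2)=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The remark in parentheses is Lemma \ref{2.3}.4. If $g$ generates $N$ and $h$ generates $G$ modulo $N$, then $G'=(s(h)-1)N$, so $\ord_h(g)=m$. By Lemma \ref{2.5}, $\mathsf D(G)\ge n+m$, and the sequences in (a) are atoms. The sequences in (b) are atoms by \cite[Theorem 4.1]{OZ}.

Put $q=\max\{r,\lceil\log_2|G|\rceil,100\}$. Since $|G|\le n^2$, we have $n\ge q^{110}$, and so $E=q^{51}\sqrt n\le n/q^4$. Let $S$ be an atom with $|S|\ge n+m-1$, and apply Proposition \ref{3.1}.

\medskip\noindent
{\bf CASE 1.} Statement (a) of Proposition \ref{3.1} holds.

As $[K:C_K(h)]\le m$, we have $\exp(K/K')\ge n-1-E>nr/(r+1)$. This exponent divides $|G|=nr$, and it is at most $n$ by Lemma \ref{2.3}.4. So it equals $n$, and $K$ has a cyclic subgroup $Z$ of order $n$ that meets $K'$ trivially. By hypothesis $Z$ is normal, and by Lemma \ref{2.3}.4 it is self-centralizing. Thus $K'\subset G'\subset Z$. Hence $K$ is abelian, and $K=Z$. Proposition \ref{3.2}, applied to $Z$, shows that $|S|\le n+m$. It also shows that $S$ has the form (a) if $|S|=n+m$ and $m\ge r+3$.

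\medskip\noindent
{\bf CASE 2.} Statement (b) of Proposition \ref{3.1} holds.

The number $\exp(K'/K_+')$ divides $m$, which divides $n$, and $2\exp(K'/K_+')\ge n+m-1-E$. Therefore $\exp(K'/K_+')=m=n$. It follows that $K'=N$ and that $K_+$ is abelian, whence $K_+=N$. By the last part of Proposition \ref{3.1}, $n$ is odd and $S$ is a sequence over a dihedral group of order $2n$. So $|S|\le2n=n+m$. In case of equality, \cite[Theorem 4.1]{OZ} states that $S$ has the form (b), or $S=g^{[2n-2]}\bdot\tau^{[2]}$ with $g$ a rotation of order $n$ and $\tau$ a reflection. The latter is of the form (a).
\end{proof}

\begin{corollary} \label{4.3}
There is a set $\Upsilon\subset\N$ of natural density one such that the following statements hold for non-cyclic groups $G$ with $|G|\in\Upsilon$, as $|G|\to\infty$.
\begin{enumerate}
\item $\mu(G)=|G|^{1-o(1)}$ and $0\le\mathsf D(G)-\mu(G)\le|G|^{1/2+o(1)}$. In particular, $\mathsf D(G)\le(2+o(1))\,\mathsf d(G)$.
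\item If $|G|$ is sufficiently large and squarefree, or more generally if it is sufficiently large and all Sylow subgroups of $G$ are cyclic, then
\[
\mathsf D(G)=|G'|\,\big(|\mathsf Z(G)|+1\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Dietrich and Wilson \cite[Theorems 2.4 and 2.5]{DW} give a set $\Upsilon$ of density one and a constant $c$ such that every group of order $\nu\in\Upsilon$ has a cyclic normal subgroup of index $(\log\nu)^{O((\log\log\nu)^c)}=\nu^{o(1)}$.

1. This follows from Theorem \ref{4.1}, since $\ord_h(g)\le\ord(g)\le\mathsf d(G)+1$.

2. By the theorem of H\"older, Burnside and Zassenhaus, $G'$ and $G/G'$ are cyclic of coprime orders. Hence $N=C_G(G')=G'\times\mathsf Z(G)$ is cyclic, normal and self-centralizing, and $G/N$ is cyclic of order coprime to $|G'|$. By Lemma \ref{2.3}.4, $|N|$ is the largest order of an element, so $[G:N]=|G|^{o(1)}$. Theorem \ref{4.2} applies.
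\end{proof}

\section{Unions of sets of lengths} \label{5}

For $k\in\N$, let $\mathcal U_k(G)$ be the set of all $l$ such that some product of $k$ atoms is also a product of $l$ atoms, and put $\rho_k(G)=\max\mathcal U_k(G)$. Let $|G|\ge3$. Then the sets $\mathcal U_k(G)$ are intervals, and $\rho_k(G)\le k\mathsf D(G)/2$, with equality for even $k$ \cite{Oh20}. Their minima are determined by $\mathsf D(G)$ and their maxima \cite[Proposition 5.3]{OZ}. So Section \ref{4} gives $\rho_k(G)$ for even $k$, asymptotically or exactly.

For odd $k\ge3$, Oh and Zhong showed that the upper bound is attained for $D_{2n}$ with $n$ odd, and that it is not attained for the other dihedral groups or for dicyclic groups \cite[Theorems 5.4 and 5.5]{OZ}. Their parity argument now shows that, in our metacyclic groups, a dihedral subgroup is the only way to attain it.

\begin{theorem} \label{5.1}
Let $G$ be as in Theorem \ref{4.2}, with $\gcd(m,r)=1$ and $m\ge r+3$, and let $k\ge3$ be odd. Then $\rho_k(G)=\lfloor k\mathsf D(G)/2\rfloor$ if and only if $n$ is odd and $G$ has a dihedral subgroup of order $2n$.
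\end{theorem}

\begin{proof}
Put $D=\mathsf D(G)=n+m$. If $n$ is odd and $G$ has such a subgroup, then $m=n$, and $\rho_k(G)\ge\rho_k(D_{2n})=kn$ by \cite[Theorem 5.4]{OZ}.

Suppose that this condition fails, and that $S=U_1\bdot\ldots\bdot U_k=W_1\bdot\ldots\bdot W_l$ with atoms $U_i,W_j$ and $l=\lfloor kD/2\rfloor$. If $1_G$ were a term of $S$, then $l\le1+(k-1)D/2$, which is false. Thus $|W_j|\ge2$ for all $j$, and $kD-1\le|S|\le2l+1$. So all $U_i$ have length $D$, except possibly one of length $D-1$. Likewise, all $W_j$ have length two, except possibly one of length three. For a generator $g$ of $N$ put $\psi_g=\mathsf v_g-\mathsf v_{g^{-1}}$. The second factorization shows that $|\psi_g(S)|\le3$.

By Lemma \ref{2.3}.4, $N$ is the only cyclic subgroup of order $n$. Each $U_i$ falls under CASE 1 in the proof of Theorem \ref{4.2}. By Proposition \ref{3.2}, there is a generator $g_i$ of $N$ with $\mathsf v_{g_i}(U_i)\ge|U_i|-2E$, where $E\le n/100$. If $|U_i|=D$, then the terms of $U_i$ in $N$ are exactly $D-2$ copies of $g_i$. Since $k$ is odd, we can choose $g$ such that $g_i\in\{g,g^{-1}\}$ for an odd number of indices $i$. Then $\psi_g(S)$ differs from an odd multiple of $D-2$ by at most $4E+1$. Hence $|\psi_g(S)|>3$, a contradiction.
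\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDS} R. Andr\'as, K. Cziszter, M. Domokos, and I. Sz\"oll\H{o}si, \emph{The directed Cayley diameter and the Davenport constant}, arXiv:2401.04607.

\bibitem{Ba} J. Bass, \emph{Improving the Erd\H{o}s--Ginzburg--Ziv theorem for some non-abelian groups}, J. Number Theory \textbf{126} (2007), 217--236.

\bibitem{BM} M. Brescia and E. Mazumdar, \emph{Combinatorial invariants for metacyclic groups}, arXiv:2611.11628.

\bibitem{CDG} K. Cziszter, M. Domokos, and A. Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, in: Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, 43--95.

\bibitem{CDS} K. Cziszter, M. Domokos, and I. Sz\"oll\H{o}si, \emph{The Noether numbers and the Davenport constants of the groups of order less than 32}, J. Algebra \textbf{510} (2018), 513--541.

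\bibitem{DW} H. Dietrich and J. B. Wilson, \emph{Group isomorphism is nearly-linear time for most orders}, arXiv:2011.03133.

\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang, and X. Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GG} A. Geroldinger and D. J. Grynkiewicz, \emph{The large Davenport constant I: Groups with a cyclic, index 2 subgroup}, J. Pure Appl. Algebra \textbf{217} (2013), 863--885.

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{Gr} D. J. Grynkiewicz, \emph{The large Davenport constant II: General upper bounds}, J. Pure Appl. Algebra \textbf{217} (2013), 2221--2246.

\bibitem{GrB} D. J. Grynkiewicz, \emph{Structural Additive Theory}, Springer, 2013.

\bibitem{Is} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., 2008.

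\bibitem{Oh20} J. S. Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences}, J. Commut. Algebra \textbf{12} (2020), 409--433.

\bibitem{Oh24} J. S. Oh, \emph{A classification of finite groups with small Davenport constant}, arXiv:2409.00363.

\bibitem{OZ} J. S. Oh and Q. Zhong, \emph{On minimal product-one sequences of maximal length over dihedral and dicyclic groups}, Commun. Korean Math. Soc. \textbf{35} (2020), 83--116.

\bibitem{Ol69} J. E. Olson, \emph{A combinatorial problem on finite abelian groups II}, J. Number Theory \textbf{1} (1969), 195--199.

\bibitem{Ol75} J. E. Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.

\bibitem{SC} S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.

\bibitem{Yu} P. Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic groups}, J. Combin. Theory Ser. A \textbf{114} (2007), 1545--1551.

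\end{thebibliography}

\end{document}
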